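\documentclass{amsart}
\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\def\ZZ{\mathbb{Z}}
\def\QQ{\mathbb{Q}}
\def\PH{\mathrm{PH}}
\def\RR{\mathcal{R}}
\def\cA{\mathcal{A}}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}

\title[Path homology with all coefficients]{Path homology of digraphs with all coefficients and the role of multisquares}
\author{Claude}
\date{Autonomous unpublished manuscript}

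\begin{document}

\begin{abstract}
We determine how the path homology of a digraph can depend on the coefficient group $M$. The path chain complex is naturally quasi-isomorphic to $B\otimes M$ for a chain complex $B$ of abelian groups such that $B_0$, $B_1$ and $H_0(B)\ne0$ are free, and every such complex occurs. Digraphs without multisquares give exactly the complexes whose terms are direct sums of copies of $\ZZ$ and $\ZZ/2$. Allowing three shortest paths between vertices at distance two already gives all countable complexes. Finite complexes are realised by finite digraphs. We deduce the sharp universal coefficient theorem for path homology and a normal form for the path chain complex of a finite digraph without multisquares.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The integral homology of a space determines its homology with any coefficients. This is false for the path homology $\PH_*$ of digraphs, introduced by Grigor'yan, Lin, Muranov and Yau \cite{GLMY}. Fu and Ivanov \cite{FI} described the path chains of digraphs without multisquares and found such a digraph whose Euler characteristics over $\QQ$ and $\ZZ/2$ differ. They concluded that no space has the same integral and mod $2$ homology as this digraph, and that the universal coefficient theorem fails for it in some degree. The cause is $2$-torsion in the group of integral path $4$-cochains.

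Burfitt and Cutler \cite{BC1} gave analogous examples, with multisquares, for odd primes. In \cite{BC2} they proved the universal coefficient theorem for digraphs without multisquares in odd prime characteristic, and for all digraphs in characteristic $2$ and degrees at most $2$. They also described the obstruction in characteristic $2$ and degree $3$, and left open the case of degree $2$ in odd characteristic. Generators of the path $3$-chains of arbitrary digraphs are given in \cite{BC2} and by Li and Shen \cite{LS}.

In this paper we find all the ways in which path homology can depend on the coefficients, both with and without multisquares. Define the \emph{width} of a digraph $G$ as the supremum of the number of $2$-paths from $x$ to $y$ over the pairs with $d(x,y)=2$; it is $0$ if there are no such pairs. Thus $G$ has no multisquares exactly when its width is at most two. A non-negatively graded chain complex $B$ of abelian groups is a \emph{model} of $G$ if the path chain complex $\Omega_\bullet(G;M)$ is connected with $B\otimes M$ by a zigzag of quasi-isomorphisms, natural in the abelian group $M$. The tensor product is the ordinary one, and the terms of $B$ need not be free. We call $B$ \emph{admissible} if $B_0$, $B_1$ and $H_0(B)$ are free and $H_0(B)\neq0$. A complex is of \emph{finite type} if its terms are finitely generated, and \emph{finite} if it is also bounded.

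Our main result is the following (see Theorems \ref{th:model} and \ref{th:real}).

\begin{theorem*}\
\begin{enumerate}
\item Every digraph has an admissible model, and every admissible complex is a model of a digraph.
\item Every digraph without multisquares has an admissible model whose terms are direct sums of copies of $\ZZ$ and $\ZZ/2$, and every such complex is a model of a digraph without multisquares.
\item Every countable admissible complex is a model of a digraph of width at most three.
\end{enumerate}
In each statement the model of a finite digraph can be taken of finite type, and a finite complex can be realised by a finite digraph without directed cycles.
\end{theorem*}

Digraphs of width at most one correspond in the same way to free complexes, so they have the homology of spaces. The theorem has the following consequences.
\begin{itemize}
\item The universal coefficient formula holds in degrees at most $2$ for all digraphs and all coefficients, which settles the case left open in \cite{BC2}. In degree $3$ only an upper bound survives. In degrees at least $4$ the functors $\PH_n(G;-)$ can be any additive functors commuting with filtered colimits, chosen independently (Subsection \ref{sec:uct}).
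\item For a finite digraph without multisquares, $\Omega_\bullet(G;M)$ splits up to natural quasi-isomorphism into complexes with one or two terms, each term being $M$ or $2M$ (Theorem \ref{th:normal}).
\item We determine which integral homology groups and mod $p$ Betti numbers occur together (Theorem \ref{th:betti}). For example, a finite digraph without multisquares can have the integral homology of a point and any finitely supported sequence of mod $2$ Betti numbers in degrees at least $4$.
\item We determine the homotopy types of the integral path cochain complexes of finite digraphs without directed cycles (Corollary \ref{cor:cochain}).
\end{itemize}

The digraphs are built from Hasse diagrams of simplicial complexes with additional vertices. Adding a least and a greatest element to a face poset is a device of Kaneta and Yoshinaga \cite{KY} for magnitude homology, adapted to digraphs by Ivanov and Mukoseev \cite{IM}. We add a directed path of vertices along a filtration, each of which cancels one $\Tor$ term, and then cone off all paths that do not start at the least element.

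{\bf Open question.} There are only countably many finite digraphs, so some unbounded admissible complexes of finite type need infinite digraphs. Truncating models, we see that the theorem describes the path homology of finite digraphs in any finite range of degrees. It does not describe their behaviour as the degree tends to infinity. Which infinite sums in Theorem \ref{th:normal} come from finite digraphs without multisquares?

\section{Path chains and their models}

Digraphs are non-empty, have no loops or multiple arrows, and may be infinite. The letter $M$ denotes a variable abelian group, and $M[q]=\{m\in M: qm=0\}$. All functors of $M$ are additive, and $\simeq$ denotes a zigzag of natural quasi-isomorphisms. An abelian group $A$ is a direct sum of copies of $\ZZ$ and $\ZZ/2$ if and only if $2A$ is free, since then $A\cong 2A\oplus A[2]$. This property passes to subgroups.

\subsection{Definition}\label{sec:def}

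Let $\RR_n$ be the free abelian group on the symbols $e_{x_0,\dots,x_n}$, where the $x_i$ are vertices of $G$, modulo the symbols with $x_i=x_{i+1}$ for some $i$. The differential $\partial$ is the alternating sum of the deletions of vertices. Let $\cA_n\subseteq\RR_n$ be the direct summand spanned by the $n$-paths of $G$. The path chain complex is
\[
\Omega_n(G;M)=\{\omega\in\cA_n\otimes M:\partial\omega\in\cA_{n-1}\otimes M\},
\]
and $\PH_*(G;M)$ is its homology. For a ring $M$ this is the usual definition. Equivalently, $\Omega_n(G;M)=\Ker(\delta_n\otimes M)$, where
\[
\delta_n:\cA_n\longrightarrow\RR_{n-1}/\cA_{n-1}
\]
is induced by $\partial$.

Suppose that a tuple $q$ is obtained from a path $p$ by deleting an inner vertex $p_i$ with $d(p_{i-1},p_{i+1})=2$. Then we call $q$ a \emph{gap} and say that $p$ \emph{fills} it. The index $i=i(q)$ is determined by $q$, and $\delta_n(e_p)=\sum(-1)^{i(q)}e_q$, summed over the gaps filled by $p$. Hence $\sum e_p\otimes m_p$ is a path chain if and only if
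\begin{equation}\label{eq:gap}
\sum_{p\text{ fills }q}m_p=0\qquad\text{for every gap }q.
\end{equation}
In particular, $\Omega_n(G;M)$ splits according to the first and last vertices of paths.

A map of digraphs sends each arrow to an arrow or to a vertex, and induces a map of path chain complexes. Let $f,g$ be maps such that, for every vertex $x$, either $f(x)=g(x)$ or $f(x)\to g(x)$. As in \cite{GLMY2}, the prism operator
\[
e_{x_0,\dots,x_n}\longmapsto\sum_i(-1)^ie_{f(x_0),\dots,f(x_i),g(x_i),\dots,g(x_n)}
\]
is a chain homotopy on $\RR$ that preserves $\cA$. So $f$ and $g$ induce homotopic maps on $\Omega_\bullet(-;M)$.

\subsection{Existence of models}

\begin{lemma}\label{lem:coker}
The group $\Coker\delta_n$ is free if $n\le3$ or if $G$ has width at most one. If $G$ has no multisquares, then $2\Coker\delta_n$ is free for all $n$.
\end{lemma}

\begin{proof}
For $n\le3$ each relation $\delta_n(e_p)$ has the form $0$, $\pm e_q$ or $e_q-e_{q'}$. Such relations only kill or identify basis elements. For width at most one, the relations have disjoint supports and coefficients $\pm1$. In both cases the cokernel is free.

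Let $G$ have no multisquares. After changing the signs of the basis, the relations are $r_p=\sum e_q$, summed over the gaps filled by $p$. We use the graph of short moves of \cite{FI}. Its vertices are the $n$-paths, and a gap with two fillers is an edge between them. It is locally finite. The presentation splits over its components, so we fix one component $\Gamma$.

We claim that the vertices of $\Gamma$ can be listed as $p_1,p_2,\dots$ so that each has a later neighbour, except for the last one if $\Gamma$ is finite. For finite $\Gamma$, order them by decreasing distance to a fixed vertex. For infinite $\Gamma$, exhaust the vertices by finite sets $\varnothing=U_0\subset U_1\subset\cdots$ whose complements have only infinite components. This is possible because the complement of a finite set has finitely many components, and the finite ones can be added to the set. List $U_{k+1}\setminus U_k$ after $U_k$, by decreasing distance in $\Gamma\setminus U_k$ to $\Gamma\setminus U_{k+1}$. This proves the claim.

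Select an edge $q_i$ from each non-last $p_i$ to a later neighbour. Then $r_{p_i}-e_{q_i}$ is a sum of elements $e_{q_l}$ with $l<i$ and of unselected gaps. So these $r_{p_i}$, together with the unselected gaps, form a new basis. If $\Gamma$ is infinite, the quotient is therefore free. If $\Gamma$ is finite, the selected edges form a spanning tree. Choose signs $\varepsilon_p$ alternating along it and replace the last relation by $\sum\varepsilon_pr_p$. This relation involves only unselected gaps, with coefficients in $\{0,\pm1,\pm2\}$. Hence the quotient is free, or is the sum of a free group and $\ZZ/2$.
\end{proof}

\begin{theorem}\label{th:model}
Every digraph $G$ has an admissible model $B$ with the following properties. If $G$ is finite, then $B$ is of finite type. If $G$ has no multisquares, then all $2B_n$ are free. If $G$ has width at most one, then all $B_n$ are free.
\end{theorem}

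\begin{proof}
The groups $Q_n=\RR_n/(\cA_n+\partial\cA_{n+1})=\Coker\delta_{n+1}$ form a quotient complex of $\RR$ with $Q_0=0$. By right exactness, the kernel of $\RR\otimes M\to Q\otimes M$ has terms
\[
S_n(M)=\cA_n\otimes M+\partial(\cA_{n+1}\otimes M).
\]
The inclusion $\Omega_\bullet(G;M)\subseteq S(M)$ is a quasi-isomorphism; this is the comparison of infimum and supremum complexes in \cite[Prop.~2.4]{BLRW}. Indeed, if $a+\partial a'$ is a cycle with $a,a'\in\cA\otimes M$, then $a$ is a path cycle. If a path cycle equals $\partial(a+\partial a')$, then $a$ is a path chain bounding it.

Put $B_n=\RR_n\oplus Q_{n+1}$ and $d(x,y)=(\partial x,\bar x-\partial y)$. Then $B\otimes M$ is the shifted cone of the surjection $\RR\otimes M\to Q\otimes M$, so $S(M)\to B\otimes M$ is a quasi-isomorphism. The group $H_0(B)=\PH_0(G;\ZZ)$ is free on the weak components of $G$. The other assertions follow from Lemma \ref{lem:coker} and the formula for $B_n$.
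\end{proof}

If $B$ is admissible, then $dB_2$ is free, so $B_2=I\oplus\Ker d_2$ for some free group $I$. This gives a splitting
\begin{equation}\label{eq:split}
B=B'\oplus B'',\qquad B'=(I\to B_1\to B_0),\qquad B''=(\cdots\to B_3\to\Ker d_2).
\end{equation}
Here $B'$ is free and admissible, $H_2(B')=0$, and $B''$ lies in degrees at least $2$.

\section{Layered digraphs}

\subsection{The rooted complex}

\begin{definition}
A digraph $P$ is \emph{layered} if its vertices are assigned levels $0,1,2,\dots$, every arrow raises the level by one, and there is exactly one vertex $o$ of level $0$. Let $L_y$ be the group of path chains from $o$ to $y$ with coefficients in $M$. The \emph{rooted complex} $L(P;M)$ has terms $L_n=\bigoplus L_y$, summed over the vertices of level $n$. Its differential $b$ deletes the last vertex of a path and is zero on $L_0=M$.
\end{definition}

The next lemma shows in particular that this is a complex. It is close in spirit to the inductive construction of path chains in \cite{BC1}.

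\begin{lemma}\label{lem:rec}
For $y\ne o$, the map $b$ is an isomorphism from $L_y$ onto the kernel of $b$ on $\bigoplus_{x\to y}L_x$.
\end{lemma}

\begin{proof}
Let $y$ have level $n$. The case $n=1$ is clear. For $n\ge2$, let $\omega$ be a linear combination of paths from $o$ to $y$. Deleting any inner vertex of a path gives a gap. The equations \eqref{eq:gap} with $i(q)<n-1$ say that $b\omega$ is a path chain, and those with $i(q)=n-1$ say that $b(b\omega)=0$.
\end{proof}

Thus $L_y$ depends only on the part of $P$ from which $y$ can be reached, and adding a sink $y$ kills the cycles supported on its in-neighbours.

\begin{example}\label{ex:hasse}
Let $P(X)$ be the Hasse diagram of a simplicial complex $X$, with the empty simplex as $o$. The $k$-simplices have level $k+1$, and the width is at most two. The cycles supported on the facets of a simplex $\sigma$ are the chains $\partial\sigma\otimes m$. By Lemma \ref{lem:rec} and induction,
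\[
L(P(X);M)\cong\widetilde C_{\bullet-1}(X;M),
\]
the shifted augmented simplicial chain complex. The isomorphism is compatible with subcomplexes.
\end{example}

\subsection{Isolating the rooted complex}

For a simplicial complex $Y$, let $D(Y)$ be the digraph on its non-empty simplices with an arrow from each simplex to each of its proper faces. This digraph is transitive, so its width is $0$ and $\Omega_\bullet(D(Y);M)$ is the chain complex of the barycentric subdivision of $Y$; compare \cite{GMY}.

\begin{proposition}\label{prop:isolate}
Let $P$ be layered of width at most $w$, where $2\le w\le\infty$, and let $Y$ be a non-empty simplicial complex. There is a digraph $G$ of width at most $w$ without directed cycles, finite if $P$ and $Y$ are finite, such that
\[
\Omega_\bullet(G;M)\simeq C_\bullet(Y;M)\oplus L(P;M).
\]
\end{proposition}

\begin{proof}
Fix a vertex $c$ of $Y$. It is a sink of $D=D(Y)$. To the disjoint union of $D$ and $P$ add a vertex $v'$ for every $v\in P\setminus\{o\}$, with arrows
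\[
v'\to v,\qquad v'\to c,\qquad v'\to u'\ \text{ whenever }v\to u.
\]
The resulting digraph $G$ has no directed cycles. There are two kinds of new pairs at distance two. A pair $(v',u')$ has as many $2$-paths as $(v,u)$, and a pair $(v',u)$ with $v\to u$ has two. So the width is at most $w$.

Let $G'=G\setminus\{o\}$. The vertex $o$ is a source, and the paths starting there lie in $P$. By \eqref{eq:gap} we have an exact sequence
\[
0\to\Omega_\bullet(G';M)\to\Omega_\bullet(G;M)\to L(P;M)\to0.
\]
The differential induced on $L_n$ is $(-1)^nb$, and the sign is removed by rescaling the terms.

Let $\rho:G\to D$ be the retraction sending all vertices outside $D$ to $c$. Let $f:G'\to G'$ send each $v\in P\setminus\{o\}$ to $v'$ and fix the other vertices. For each $x\in G'$, the vertex $f(x)$ equals or points to $x$, and it equals or points to $\rho(x)$. By Subsection \ref{sec:def}, the restriction of $\rho$ to $G'$ induces a chain homotopy equivalence. By the five lemma, $\rho$ and the quotient map give a quasi-isomorphism $\Omega_\bullet(G;M)\to\Omega_\bullet(D;M)\oplus L(P;M)$.
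\end{proof}

\subsection{Reducing the width}

\begin{proposition}\label{prop:width}
Let $P$ be a countable layered digraph whose vertices of level $2$ have at most three in-neighbours. There is a layered digraph $P'$ of width at most three, finite if $P$ is finite, with $L(P';M)\simeq L(P;M)$.
\end{proposition}

\begin{proof}
We first modify $P$ at one level $j\ge1$. For each vertex $v$ of level $j$ that is not a sink, list its out-neighbours $z_1,z_2,\dots$. Replace $v$ by copies $v_1,v_2,\dots$, each with the in-neighbours of $v$, and draw the arrows $v_i\to z_i$. For consecutive copies add a vertex $t_{v,i}$ of level $j+1$ with in-neighbours $v_i$ and $v_{i+1}$. Finally, draw an arrow from every $t_{v,i}$ to every vertex of level $j+2$. Denote the new rooted complex by $L'$.

We construct a chain map $\pi:L'\to L$ using Lemma \ref{lem:rec}. Below degree $j$ it is the identity, and in degree $j$ it is the sum of the identifications $L'_{v_i}=L_v$. An old vertex $z$ of level $j+1$ receives an arrow from exactly one copy of each old in-neighbour, which gives $\pi:L'_z\cong L_z$. Since $b$ is injective on $L_v$, the group $L'_{t_{v,i}}$ is identified by $b$ with
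\[
\{(a,-a)\}\subseteq L'_{v_i}\oplus L'_{v_{i+1}}.
\]
We send it to zero. If $K$ denotes the kernel of $\pi$, then $K_{j+1}=\bigoplus L'_{t_{v,i}}$ and $b:K_{j+1}\to K_j$ is an isomorphism.

Let $y$ have level $j+2$. A cycle on its old in-neighbours lifts to a chain on the same vertices with boundary in $K_j$. A unique element of $K_{j+1}$ corrects this lift to a cycle. Hence $\pi$ extends by isomorphisms $L'_y\cong L_y$. Moreover, $\pi$ is injective on cycles of degree $j+1$. So a chain of degree $j+2$ is a cycle exactly when its image is, and $\pi$ extends by isomorphisms $L'_y\cong L_y$ to level $j+3$, and inductively to all higher levels. Thus $\pi$ is surjective with acyclic kernel.

After this modification the vertices of level $j$ have out-degree at most three. So there are at most three $2$-paths from such a vertex to any given vertex. For pairs starting at a lower level, the number of $2$-paths is that of the corresponding old pair, or is at most two if the pair ends at some $t_{v,i}$.

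Apply the modification for $j=1,2,\dots$ in turn. If $P$ is finite with top level $h$, stop at $j=h-2$. In general, step $j$ changes nothing below level $j$, so the digraphs and the composite quasi-isomorphisms stabilise in each degree. The limit is the required $P'$.
\end{proof}

\section{Realisation of models}

We use simplicial mapping cylinders \cite[proof of Th.~2C.5]{Hat}. Given a map from a finite simplicial complex $N$ to a simplicial complex $X$, one can add finitely many simplices of dimension at most $\dim N+1$ to $X$ so that the result deformation retracts to $X$ and the map becomes homotopic to the inclusion of a subdivision of $N$. Taking $N$ to be a sphere and adding a cone, one attaches a $k$-cell, up to homotopy equivalence relative to $X$, by finitely many simplices of dimension at most $k$. All cells below are attached in this way.

\subsection{Arbitrary complexes}

\begin{lemma}\label{lem:filtration}
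Let $B$ be a chain complex in degrees at least $2$. There are simplicial complexes $\mathrm{pt}=X_1\subseteq X_2\subseteq\cdots$ such that, for $n\ge2$,
\[
\dim X_n\le n,\qquad H_j(X_n,X_{n-1})=0\ \ (j<n-1),\qquad H_{n-1}(X_n,X_{n-1})=B_n,
\]
and the connecting maps of triples are the differentials of $B$. The $X_n$ are finite if $B$ is of finite type, and countable if $B$ is countable.
\end{lemma}

\begin{proof}
Let $Z_n\subseteq B_n$ be the cycles. Along with $X_n$ we construct a homomorphism $s_n:Z_n\to\pi_{n-1}(X_n)$ whose composite with the Hurewicz map to $H_{n-1}(X_n,X_{n-1})=B_n$ is the inclusion. Let $X_2$ be a connected $2$-complex with fundamental group $B_2$, and let $s_2$ be the identity.

For $n\ge3$, choose a surjection $g:\Lambda\to B_n$ from a free abelian group. For each basis element $e$ attach an $(n-1)$-cell to $X_{n-1}$ along $s_{n-1}(dg(e))$. The resulting complex $Y$ has $H_{n-1}(Y,X_{n-1})=\Lambda$. Put $K=\Ker(dg)$. An element $k\in K$ is the Hurewicz image of a product of powers of the characteristic maps in $\pi_{n-1}(Y,X_{n-1})$. The boundary of this product is $s_{n-1}(dg(k))$, which is trivial. So $k$ comes from $\pi_{n-1}(Y)$. As $K$ is free and $\pi_{n-1}(Y)$ is abelian, the inclusion $K\subseteq\Lambda$ lifts to a homomorphism $t:K\to\pi_{n-1}(Y)$.

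Obtain $X_n$ from $Y$ by attaching $n$-cells along the images under $t$ of a basis of $\Ker g$. The relative cellular complex of $(X_n,X_{n-1})$ is $\Ker g\hookrightarrow\Lambda$, which has the required homology. By the property of $s_{n-1}$, the connecting map sends $g(e)$ to $dg(e)$. Finally, $t$ induces $s_n$ on $K/\Ker g=Z_n$. The last assertion follows by choosing finite or countable presentations.
\end{proof}

We also need the chain level form of the usual argument for cellular homology.

\begin{lemma}\label{lem:cell}
Let a complex $L$ be the union of subcomplexes $0=L^{(0)}\subseteq L^{(1)}\subseteq\cdots$ with $H_j(L^{(n)}/L^{(n-1)})=0$ for $j\ne n$. Then $L$ is connected by a natural zigzag of quasi-isomorphisms with the complex $E_n=H_n(L^{(n)}/L^{(n-1)})$, whose differentials are the connecting maps.
\end{lemma}

\begin{proof}
The long exact sequences show that $H_j(L^{(n)})=0$ for $j>n$ and that $H_n(L^{(n)})\to H_n(L^{(n+1)})\cong H_n(L)$ is onto. Consider the subcomplex $J_n=\{x\in L^{(n)}_n:dx\in L^{(n-1)}\}$. Its $n$-th homology is the image of $H_n(L^{(n)})$ in $H_n(L^{(n+1)})$, so $J\to L$ is a quasi-isomorphism. The surjection $J\to E$ has kernel $K_n=L_n^{(n-1)}+dL_{n+1}^{(n)}$. If $x+dy$ is a cycle written in this form, then $x=dx'$ with $x'\in L^{(n-1)}_{n+1}$, and $x'+y\in K_{n+1}$. So $K$ is acyclic.
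\end{proof}

\begin{proposition}\label{prop:general}
For every chain complex $B$ in degrees at least $2$ there is a layered digraph $P$ with $L(P;M)\simeq B\otimes M$. It can be taken of width at most three if $B$ is countable, and also finite if $B$ is finite.
\end{proposition}

\begin{proof}
Take the $X_n$ from Lemma \ref{lem:filtration}. To $P(\bigcup X_n)$ add a directed path
\[
y_2\to y_3\to y_4\to\cdots,
\]
where $y_n$ has level $n+2$, and draw an arrow to $y_n$ from every $n$-simplex of $X_n$. Call the result $P$. The subdigraph induced on $P(X_n)\cup\{y_2,\dots,y_n\}$ contains all in-neighbours of its vertices. So its rooted complex $L^{(n)}$ is a subcomplex of $L(P;M)$. The complex $L^{(1)}$ is acyclic.

Let $n\ge2$. In this subdigraph, $y_n$ is the only vertex above level $n+1$, and it receives an arrow from every vertex of level $n+1$. By Lemma \ref{lem:rec}, we have $H_j(L^{(n)})=0$ for $j>n$. The long exact sequence then gives $H_j(L^{(n)}/L^{(n-1)})=0$ for $j>n$. In degrees at most $n+1$, the quotient $L^{(n)}/L^{(n-1)}$ coincides with $C_{\bullet-1}(X_n,X_{n-1};M)$. Its homology therefore vanishes in degrees $j<n$, and
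\[
H_n(L^{(n)}/L^{(n-1)})=H_{n-1}(X_n,X_{n-1};M)=B_n\otimes M.
\]
The first identification is induced by the filtered inclusion $\widetilde C_{\bullet-1}(X_n;M)\subseteq L^{(n)}$, so the connecting maps are $d\otimes M$. Lemma \ref{lem:cell} gives $L(P;M)\simeq B\otimes M$.

If $B$ is finite and vanishes above degree $N\ge2$, use only $X_N$ and $y_2,\dots,y_N$, and keep the filtration constant from then on. The vertices of level $2$ are $1$-simplices and have two in-neighbours, so in the countable case Proposition \ref{prop:width} applies.
\end{proof}

\subsection{Digraphs without multisquares}

The vertices $y_n$ usually create multisquares. To avoid this we place the additional vertices over manifolds. By Thom's theorem \cite[Th.~III.2]{Thom}, every mod $2$ homology class of a finite polyhedron, and hence of any simplicial complex, is the image of the fundamental class of a closed smooth manifold. If the complex is connected and the degree is $k\ge2$, the manifold can be taken connected and non-orientable. Indeed, take the connected sum of its components and of $\mathbb{RP}^2\times(S^1)^{k-2}$, the latter mapped to a point.

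\begin{proposition}\label{prop:two}
Let $B$ be a chain complex in degrees at least $2$ with all $2B_n$ free. There is a layered digraph $P$ without multisquares, finite if $B$ is finite, with $L(P;M)\simeq B\otimes M$.
\end{proposition}

\begin{proof}
Let $X$ be a connected simplicial complex with $\widetilde H_{n-1}(X)\cong H_n(B)$, for instance a wedge of Moore spaces. The complex $C=\widetilde C_{\bullet-1}(X)$ is free, so there is a quasi-isomorphism $\varphi:C\to B$. Its cone
\[
E_n=C_{n-1}\oplus B_n,\qquad d(z,c)=(-\partial z,\,dc-\varphi z),
\]
is acyclic. The torsion subcomplex $T$ of $E$ consists of $\ZZ/2$-vector spaces and lies in degrees at least $2$. A free resolution $0\to M_1\to M_0\to M\to0$ gives an exact sequence
\[
0\to\Tor(E,M)\to E\otimes M_1\to E\otimes M_0\to E\otimes M\to0
\]
with acyclic middle terms, and $\Tor(E,M)=T\otimes M[2]$. Hence, naturally in $M$,
\[
H_n(E\otimes M)\cong H_{n-2}(T)\otimes M[2].
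\]
Choose a homogeneous basis $(\xi_i)$ of $H_*(E\otimes\ZZ/2)$. It follows that the degree $n_i$ of $\xi_i$ is at least $4$, and that
\begin{equation}\label{eq:xi}
\bigoplus_i\Hom(\ZZ/2,M)\longrightarrow H_*(E\otimes M),\qquad(\mu_i)\longmapsto\sum_i(\mu_i)_*\xi_i,
\end{equation}
is an isomorphism for every $M$.

Represent $\xi_i$ by a cycle $(z_i,c_i)$. Then $z_i$ is a mod $2$ cycle of $X$ of dimension $n_i-2\ge2$. Represent its class by a connected closed non-orientable triangulated manifold $N_i$. Using mapping cylinders, enlarge $X$ so that each $N_i$ is a subcomplex, and extend $\varphi$ by a chain retraction. This changes $E$ by a homotopy equivalence. After adding a boundary to $(z_i,c_i)$, we may assume that $z_i$ is the sum of the top simplices of $N_i$.

Obtain $P$ from $P(X)$ by adding sinks $y_i$ of level $n_i$, whose in-neighbours are the top simplices of $N_i$. A simplex of codimension one in $N_i$ lies in exactly two of these, so $P$ has no multisquares. Since $N_i$ is connected and non-orientable, its top cycles with coefficients in $M$ are the chains $\mu_*z_i$ with $\mu\in\Hom(\ZZ/2,M)$. By Lemma \ref{lem:rec},
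\[
L(P;M)=(C\otimes M)\oplus\bigoplus_i\Hom(\ZZ/2,M),\qquad b\mu_i=(\mu_i)_*z_i,
\]
with the $i$-th summand in degree $n_i$. As $dc_i=\varphi z_i$, the rule $\mu_i\mapsto(\mu_i)_*c_i$ extends $\varphi\otimes M$ to a natural chain map $\psi:L(P;M)\to B\otimes M$.

The cone of $\psi$ contains $E\otimes M$. The quotient is $\bigoplus_i\Hom(\ZZ/2,M)$ with zero differential, and the connecting map is \eqref{eq:xi} up to sign. So $\psi$ is a quasi-isomorphism. If $B$ is finite, then $X$ can be chosen finite and there are finitely many $\xi_i$.
\end{proof}

\subsection{The realisation theorem}

\begin{theorem}\label{th:real}
Every admissible complex $B$ is a model of a digraph without directed cycles, which is finite if $B$ is finite. Its width can be taken at most $3$ if $B$ is countable, at most $2$ if all $2B_n$ are free, and $0$ if all $B_n$ are free.
\end{theorem}

\begin{proof}
Free complexes with isomorphic homology are homotopy equivalent. So a free admissible complex is homotopy equivalent to $C_\bullet(Y)$, where $Y$ is the disjoint union of a wedge of Moore spaces and a discrete set. It is then a model of $D(Y)$.

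In general, use \eqref{eq:split}. Choose such a $Y$ for $B'$, choose $P$ for $B''$ by Proposition \ref{prop:general} or \ref{prop:two}, and apply Proposition \ref{prop:isolate}.
\end{proof}

For a finite digraph, the group $\Omega^n(G;\ZZ)$ of path cochains \cite[\S2]{FI} is the cokernel of the transpose of $\delta_n$. Therefore $\Omega_\bullet(G;M)=\Hom(\Omega^\bullet(G;\ZZ),M)$.

\begin{corollary}\label{cor:cochain}
Up to homotopy equivalence, the complexes $\Omega^\bullet(G;\ZZ)$ of finite digraphs without directed cycles are exactly the finite non-negatively graded cochain complexes $C$ such that $C^0,\dots,C^3$ and $H^1(C)$ are free and $H^0(C)\ne0$. Those of such digraphs without multisquares are obtained by requiring also that all $2C^n$ be free.
\end{corollary}

\begin{proof}
The cokernels of an integer matrix and of its transpose have isomorphic torsion. Hence, for free $C^0,C^1,C^2$, the conditions on $H^0$ and $H^1$ say that $H_0(\Hom(C,\ZZ))$ is free and non-zero. The same fact and Lemma \ref{lem:coker} show that all the conditions are necessary.

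Given $C$, choose an exact sequence $0\to K\to F\to C\to0$ of finite non-negatively graded complexes with $F$ free and $K^0=0$. One can take for $F$ a sum of complexes $\ZZ\xrightarrow{1}\ZZ$. Writing $\vee$ for the $\ZZ$-dual, we have an exact sequence
\[
0\to\Hom(C,M)\to F^\vee\otimes M\to K^\vee\otimes M\to\Ext(C,\ZZ)\otimes M\to0.
\]
So $\Hom(C,M)\simeq B\otimes M$ for the total complex
\[
B_n=(F^n)^\vee\oplus(K^{n+1})^\vee\oplus\Ext(C^{n+2},\ZZ).
\]
It is finite and admissible, and the $2B_n$ are free if the $2C^n$ are. Theorem \ref{th:real} gives $G$ with $\Hom(\Omega^\bullet(G;\ZZ),-)\simeq\Hom(C,-)$. Both sides are bounded complexes of projective objects in the category of additive functors on finitely generated abelian groups. They are therefore homotopy equivalent, and the Yoneda lemma finishes the proof.
\end{proof}

\section{Comparison with homology of spaces}

\subsection{Universal coefficients}\label{sec:uct}

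\begin{theorem}\label{th:functors}
A sequence of functors $(\Phi_n)_{n\ge0}$ is isomorphic to $(\PH_n(G;-))$ for some digraph $G$ if and only if there are a free abelian group $A_0\ne0$, an abelian group $A_1$ and homomorphisms of abelian groups $f_n:U_n\to V_n$, $n\ge3$, such that
\begin{align*}
\Phi_n(M)&\cong A_n\otimes M\qquad(n=0,1),\\
\Phi_2(M)&\cong((\Coker f_3)\otimes M)\oplus\Tor(A_1,M),\\
\Phi_n(M)&\cong\Ker(f_n\otimes M)\qquad(n\ge3).
\end{align*}
If these groups are finitely generated and almost all zero, then $G$ can be taken finite and of width at most three.
\end{theorem}

\begin{proof}
Given $G$, split an admissible model as in \eqref{eq:split}. Put $A_n=H_n(B')$ and let $f_n:B''_n/dB''_{n+1}\to B''_{n-1}$ be induced by $d$. The formulas follow from the universal coefficient theorem for $B'$ and right exactness of the tensor product.

Conversely, take the direct sum of the following complexes: $A_0$ in degree $0$; a free resolution of $A_1$ in degrees $2,1$; $U_3\to V_3$ in degrees $3,2$; and
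\[
U_n\to V_n\to\Coker f_n\quad\text{in degrees }n,\ n-1,\ n-2\qquad(n\ge4).
\]
The sum is admissible, and its tensor product with $M$ has the stated homology. Apply Theorem \ref{th:real}.
\end{proof}

\begin{remark}
In the category of additive functors from finitely generated abelian groups to abelian groups, every injective object has the form $U\otimes-$ \cite{GJ}. Taking an injective copresentation, we see that every additive functor of $M$ commuting with filtered colimits has the form $\Ker(f\otimes M)$. So these two formal properties are the only restrictions on path homology in degrees at least $4$.
\end{remark}

\begin{corollary}\label{cor:uct}
Let $G$ be any digraph and $A_n=\PH_n(G;\ZZ)$. For $n\le2$ there is an isomorphism
\[
\PH_n(G;M)\cong(A_n\otimes M)\oplus\Tor(A_{n-1},M),
\]
natural in $M$. The cokernel of $A_3\otimes M\to\PH_3(G;M)$ is a quotient of $\Tor(A_2,M)$.
\end{corollary}

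\begin{proof}
In Theorem \ref{th:functors} we have $A_2=\Coker f_3$ and $A_3=\Ker f_3$, which gives the first statement. Let $I$ be the image of $f_3$. The sequence $A_3\otimes M\to U_3\otimes M\to I\otimes M\to0$ is exact. So the cokernel in question is $\Ker(I\otimes M\to V_3\otimes M)$, which is the image of $\Tor(A_2,M)$.
\end{proof}

\subsection{A normal form}

\begin{definition}
An \emph{elementary complex} is a non-negatively graded complex of functors of one of the forms
\[
aM\qquad\text{or}\qquad aM\xrightarrow{\ q\ }a'M,
\]
where $a,a',q$ are positive integers and $a'$ divides $qa$. We require that a term $aM$ or $a'M$ with multiplier greater than $1$ lies in degree at least $3$, and that a complex with two terms lies in positive degrees. It is \emph{dyadic} if each of its terms is $M$ or $2M$.
\end{definition}

\begin{lemma}\label{lem:elem}
A finite direct sum of elementary complexes that is non-zero in degree $0$ is naturally quasi-isomorphic to $\Omega_\bullet(G;M)$ for a finite digraph $G$ of width at most three. If the summands are dyadic, $G$ can be taken without multisquares.
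\end{lemma}

\begin{proof}
We have $aM\simeq(\ZZ\to\ZZ/a)\otimes M$, where $\ZZ$ lies in the degree of $aM$. If $a'\mid qa$, multiplication by $q$ is a chain map $(\ZZ\to\ZZ/a)\to(\ZZ\to\ZZ/a')$, and its cone represents $aM\to a'M$ in the same way. Torsion occurs only in degrees at least $2$. So the sum of these complexes is admissible, and Theorem \ref{th:real} applies.
\end{proof}

\begin{theorem}\label{th:normal}
If $G$ is a finite digraph without multisquares, then $\Omega_\bullet(G;M)$ is naturally quasi-isomorphic to a direct sum of dyadic elementary complexes, finitely many in each degree. Every finite sum of this kind that is non-zero in degree $0$ occurs.
\end{theorem}

\begin{proof}
The second statement is Lemma \ref{lem:elem}. For the first, take $B$ from Theorem \ref{th:model}. Let $T$ be its torsion subcomplex and $F=B/T$. Then $B_n=F_n\oplus T_n$, and $B$ is the cone of a chain map with components $\lambda:F_n\to T_{n-1}$. Up to homotopy equivalence we may assume that $T$ has zero differential, and that $F$ is a sum of complexes $\ZZ$ and $\ZZ\xrightarrow{q}\ZZ$ with $q>1$ a prime power. The latter lie in positive degrees, as $H_0(F)=H_0(B)$ is free. On the summands with odd $q$ the map $\lambda$ is null-homotopic, so they split off from $B$ and we set them aside.

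Let $W_n$ be the kernel of the map $F_n/2F_n\to T_{n-1}$ induced by $\lambda$. We claim that, after an automorphism of $F$, every $W_n$ is spanned by basis elements. Give the source of $\ZZ\xrightarrow{2^k}\ZZ$ the weight $-1/k$, its target the weight $1/k$, and the generator of a summand $\ZZ$ the weight $0$.

Let $e,e'$ be basis elements of the same degree, with $e$ of smaller weight. Then the substitution $e\mapsto e+e'$ agrees modulo $2$ with an automorphism of $F$. Indeed, it is itself a chain map unless $e,e'$ are both sources or both targets. If $de=2^ku$ and $de'=2^lu'$, then $k<l$, and we also send $u$ to $u+2^{l-k}u'$. If $dv=2^ke$ and $dv'=2^le'$, then $k>l$, and we also send $v$ to $v+2^{k-l}v'$.

Order the basis by increasing weight and take the reduced echelon basis of $W_n$. The substitutions above remove from each of its vectors all terms of greater weight than the pivot. They do not affect the other vectors or the other degrees modulo $2$. So we may assume that each $W_n$ is the sum of its parts of fixed weight. Now collect equal summands of $F$ into blocks $\ZZ^r$ and $\ZZ^r\xrightarrow{2^k}\ZZ^r$. Each block carries one or two subspaces of $(\ZZ/2)^r$. Two subspaces have a common adapted basis, and $\mathrm{GL}_r(\ZZ)\to\mathrm{GL}_r(\ZZ/2)$ is onto. Each $F_n$ has been changed only finitely many times, so the claim follows.

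Call the basis elements outside the $W_n$ marked. Their images under $\lambda$ are independent, and we extend them to a basis of $T$. Each additional basis element splits off a summand $M/2M\simeq(2M\xrightarrow{1}M)$ of $B\otimes M$. In the remaining summand take the subcomplex formed by $2M$ for each marked basis element of $F$ and $M$ for each unmarked one. It is a subcomplex because the differential of $F$ is even. The quotient is a sum of identity maps $M/2M\to M/2M$, so it is acyclic. Since $T$ lies in degrees at least $2$, all terms $2M$ lie in degrees at least $3$.
\end{proof}

\subsection{Prescribed homology}

Let $A_0,A_1,\dots$ be finitely generated abelian groups, almost all zero, with $A_0$ free and non-zero. A space with this integral homology has the mod $p$ Betti numbers
\[
u_n^p=\dim A_n/pA_n+\dim A_{n-1}[p].
\]

\begin{theorem}\label{th:betti}
Let $\beta_n^p$ be non-negative integers, equal to $u_n^p$ for all but finitely many pairs $(n,p)$. There is a finite digraph $G$ with
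\[
\PH_n(G;\ZZ)\cong A_n,\qquad\dim\PH_n(G;\ZZ/p)=\beta_n^p
\]
for all $n$ and all primes $p$ if and only if, for every $p$,
\[
\beta_n^p=u_n^p\ \text{ for }n\le2,\qquad\beta_3^p\le u_3^p.
\]
It can then be taken of width at most three. It can be taken without multisquares if and only if, in addition, $\beta_n^p=u_n^p$ for all $n$ and all odd $p$.
\end{theorem}

\begin{proof}
The displayed conditions are necessary by Corollary \ref{cor:uct}. If $G$ has no multisquares, it has a model that becomes free after inverting $2$. This gives the condition at odd primes, which is also contained in \cite{BC2}.

Conversely, take a sum of complexes $\ZZ$ and $\ZZ\xrightarrow{q}\ZZ$, with $q>1$ a prime power, whose homology is $A_*$. Exactly $u_n^p$ generators of degree $n$ belong to a summand $\ZZ$ or to a summand with $p\mid q$. If $\beta_n^p<u_n^p$, label $u_n^p-\beta_n^p$ of them by $p$. This happens only for $n\ge3$. Replace each term $\ZZ$ by $aM$, where $a$ is the product of its labels, and each $\ZZ\xrightarrow{q}\ZZ$ by
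\[
aM\xrightarrow{\ qa'/a\ }a'M.
\]
Here $q$ is a power of some $p$ and $a,a'\in\{1,p\}$, so this complex is elementary. For $M=\ZZ$ the homology is still $A_*$. For $M=\ZZ/p$, exactly the labelled generators among the $u_n^p$ cease to contribute.

If $\beta_n^p>u_n^p$, then $n\ge4$, and we add $\beta_n^p-u_n^p$ copies of $M\xrightarrow{p}pM$ in degrees $n,n-1$. The homology of this complex is $M[p]$ in degree $n$. Now apply Lemma \ref{lem:elem}. If changes were made only at $p=2$, all the summands are dyadic.
\end{proof}

\begin{example}
Fix a prime $p$ and $k\ge2$. In Theorem \ref{th:functors} take $A_0=\ZZ$,
\[
f_4:\ZZ/p^k\longrightarrow\ZZ/p^{k-1}\oplus\ZZ/p^{k+1},\qquad1\longmapsto(1,p),
\]
and let all other groups be zero. After tensoring with $\ZZ/p^j$, the first component is injective for $j<k$, the second is injective for $j>k$, and the kernel is $\ZZ/p$ for $j=k$. We obtain a finite digraph of width at most three with the homology of a point over $\ZZ$, over every field, and over $\ZZ/q$ for every prime power $q\neq p^k$. Nevertheless $\PH_4(G;\ZZ/p^k)\cong\ZZ/p$.

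This cannot happen without multisquares. Apart from identity maps, the only dyadic elementary complex that is acyclic for $M=\ZZ$ is $M\xrightarrow{2}2M$, and it is not acyclic for $M=\ZZ/2$. By Theorem \ref{th:normal}, a finite digraph without multisquares that has the homology of a point over $\ZZ$ and $\ZZ/2$ has the homology of a point with all coefficients.
\end{example}

\begin{thebibliography}{99}

\bibitem{BLRW} S. Bressan, J. Li, S. Ren and J. Wu, \emph{The embedded homology of hypergraphs and applications}, Asian J. Math. 23 (2019), 479--500.

\bibitem{BC1} M. Burfitt and T. Cutler, \emph{Inductive construction of path homology chains}, arXiv:2411.09501.

\bibitem{BC2} M. Burfitt and T. Cutler, \emph{Inductive construction of path homology chains and the structure of $\Omega_3(G;R)$}, arXiv:2607.13906.

\bibitem{FI} X. Fu and S. O. Ivanov, \emph{Path homology of digraphs without multisquares and its comparison with homology of spaces}, arXiv:2407.17001.

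\bibitem{GLMY} A. Grigor'yan, Y. Lin, Yu. Muranov and S.-T. Yau, \emph{Homologies of path complexes and digraphs}, arXiv:1207.2834.

\bibitem{GLMY2} A. Grigor'yan, Y. Lin, Yu. Muranov and S.-T. Yau, \emph{Homotopy theory for digraphs}, Pure Appl. Math. Q. 10 (2014), 619--674.

\bibitem{GMY} A. Grigor'yan, Yu. Muranov and S.-T. Yau, \emph{Graphs associated with simplicial complexes}, Homology Homotopy Appl. 16 (2014), 295--311.

\bibitem{GJ} L. Gruson and C. U. Jensen, \emph{Dimensions cohomologiques reli\'ees aux foncteurs $\varprojlim^{(i)}$}, Lecture Notes in Math. 867, Springer, 1981, 234--294.

\bibitem{Hat} A. Hatcher, \emph{Algebraic Topology}, Cambridge University Press, 2002.

\bibitem{IM} S. O. Ivanov and L. Mukoseev, \emph{On diagonal digraphs, Koszul algebras and triangulations of homology spheres}, arXiv:2405.04748.

\bibitem{KY} R. Kaneta and M. Yoshinaga, \emph{Magnitude homology of metric spaces and order complexes}, Bull. Lond. Math. Soc. 53 (2021), 893--905.

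\bibitem{LS} Z. Li and W. Shen, \emph{$\partial$-invariant path generators for digraphs}, arXiv:2603.09153.

\bibitem{Thom} R. Thom, \emph{Quelques propri\'et\'es globales des vari\'et\'es diff\'erentiables}, Comment. Math. Helv. 28 (1954), 17--86.

\end{thebibliography}

\end{document}
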